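\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{condition}{Condition}
\newcommand{\I}{\mathbb I}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\wh}{\widehat}
\newcommand{\btau}{\boldsymbol\tau}

\title{Efficient doubly robust estimation and its limits in cluster-randomized trials with survival outcomes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In cluster-randomized trials with right-censored outcomes, survival estimands can be estimated by averaging participant-level doubly robust scores. The resulting estimator of Fang, Wang, Hu and Li is consistent when either a marginal outcome model or a marginal censoring model is correct, but it ignores what one participant's follow-up reveals about another. We construct an estimator that keeps this double robustness and, given accurate working models, attains the semiparametric efficiency bound. It allows any cluster size, continuous or discrete time, and arbitrary dependence among the event times and among the censoring times of a cluster. Under a joint positivity condition, we show that the omitted information is spanned by weighted Kendall-type concordances between one member's event time and another member's censoring time. These corrections need no operator inversion, and with finitely many covariate strata they give efficiency without any model or smoothness assumption. A second construction dispenses with joint positivity. We then determine when the gain is attainable from $M$ clusters. For nondegenerate laws with a continuous covariate, the local minimax risk equals the efficiency bound if the product of the errors in the joint working laws is of smaller order than $M^{-1/2}$. It equals the variance of the participant-level estimator if that product is of larger order.
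\end{abstract}

\noindent\textbf{Keywords:} Cluster randomized trial; double robustness; semiparametric efficiency; multivariate censoring; concordance; local minimax risk

\section{Introduction}

Cluster-randomized trials (CRTs) assign treatment to whole practices, schools or communities. Their treatment effects can be averaged over clusters or over participants, and the two averages can differ when cluster size is informative \citep{kahan}. For censored outcomes, \citet{fang} defined both versions of the survival probability and of the restricted mean survival time (RMST). They estimated them by averaging over participants the augmented inverse probability weighted score of \citet{rr} and \citet{bai}. We call this the \emph{marginal estimator}. Their main result is that it is consistent if either the marginal censoring model or the marginal outcome model is correct. They noted that it may be inefficient under within-cluster dependence, and left open the projection needed for efficiency.

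Later work has carried the participant-level construction to multistate, recurrent and hierarchical endpoints \citep{rmtif,alive,win}. The efficiency results for these designs require further conditions. For missing outcomes, \citet{wlw} prove efficiency when cluster members are conditionally independent. \citet{win} obtain local efficiency in CRTs under additional information and range conditions. They also show, in an example with two outcomes, that the efficient influence function can draw on other members' data.

The closest results on efficient estimation come from multivariate survival analysis. \citet{vdl} gave an efficient modified maximum likelihood estimator for bivariate data when the censoring times are observed or discrete. \citet{vhr} treated a censoring time common to all components. \citet{quale} constructed a locally efficient bivariate estimator by inverting the information operator. Its robustness requires the \emph{joint} law of either the event times or the censoring times to be estimated consistently, which is more than \citet{fang} ask.

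In this article we obtain efficiency together with marginal double robustness, and we determine what efficiency requires. Theorem~\ref{thm:span} gives an explicit spanning family for the information that the marginal estimator can omit. It solves the projection problem for every cluster size under a joint positivity condition. Theorem~\ref{thm:main} gives an estimator that is consistent whenever the marginal estimator is, and is efficient when the joint working laws are accurate. One version needs only marginal positivity. Proposition~\ref{prop:iff} shows that, for nondegenerate laws, the marginal estimator of the survival curve is efficient exactly when event times are conditionally independent. Theorem~\ref{thm:minimax} shows that the product rate in Theorem~\ref{thm:main} is sharp: above it, no estimator improves on the marginal estimator in the worst case.

Section~\ref{sec:setup} sets out the estimands and the efficiency bound. Section~\ref{sec:est} develops the estimator, and Section~\ref{sec:limits} studies when it can improve on the marginal estimator. Section~\ref{sec:ex} gives two examples and Section~\ref{sec:disc} concludes. Proofs are in the appendices.

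\section{Formalizing the estimands and the efficiency bound}\label{sec:setup}

We observe $M$ clusters and omit the cluster index when possible. A cluster has $N\ge1$ members and baseline information $X$, which includes $N$ and all covariates. The variable $X$ takes values in a standard Borel space and has law $Q$. Let $A\in\{0,1\}$ be the treatment and write $W=(X,A)$. The potential event and censoring vectors are $T^{(a)}$ and $C^{(a)}$, each of length $N$. All times are truncated at the end of follow-up $\tau\in(0,\infty]$. For member $j$ we observe $Y_j=\{\min(T_j,C_j),\I(T_j\le C_j)\}$. The cluster data are $O=(W,Y)$, with law $P$, and $\|\cdot\|$ is the norm of $L_2(P)$.

Fix an arm $a$ and a finite time $t_0\le\tau$. Let $b(u)=\I(u\ge t_0)$ for the survival probability, or $b(u)=\min(u,t_0)$ for the RMST. Let $\omega=1$ for the cluster-level estimand, or $\omega=N$ for the individual-level estimand. The four estimands of \citet{fang} are
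\[
\theta=E\Big\{\omega N^{-1}\sum_{j=1}^N b(T_j^{(a)})\Big\}\Big/E(\omega).
\]

\begin{assumption}[Sampling and randomization]\label{a1}
Clusters are independent and identically distributed, $E(N^2)<\infty$, and $(T,C)=(T^{(A)},C^{(A)})$. Treatment is independent of $X$ and the potential times, and $\pi_a=P(A=a)\in(0,1)$ is known.
\end{assumption}
\begin{assumption}[Covariate-dependent censoring]\label{a2}
The vectors $T$ and $C$ are independent given $W$.
\end{assumption}
\begin{assumption}[Marginal positivity]\label{a3}
For some $\kappa>0$, $P(C_j\ge t_0\mid W)\ge\kappa$ almost surely for every member $j$.
\end{assumption}

These are the assumptions of \citet{fang}, with the moment condition, positivity, and independence of $A$ and $X$ made explicit. Write $F$ and $G$ for the laws of $T$ and $C$ given $W$, and $F_j,G_j$ for their margins. They are otherwise unrestricted.

Let $K_j(u)=P(C_j\ge u\mid W)$, let $\Lambda_j$ be the corresponding cumulative hazard, and put $dM_j(u)=\I(C_j\in du)-\I(C_j\ge u)\,d\Lambda_j(u)$. With $q_j(u)=E\{b(T_j)\mid T_j>u,W\}$ and $0/0=0$, the participant-level score is
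\begin{equation}\label{eq:D}
D_j=\frac{\I(C_j\ge T_j\wedge t_0)\,b(T_j)}{K_j(T_j\wedge t_0)}+\int_{[0,t_0)}\frac{\I(T_j>u)\,q_j(u)}{K_j(u+)}\,dM_j(u).
\end{equation}
It is a bounded function of $(W,Y_j)$. Let $D=N^{-1}\sum_jD_j$ and $m(X)=E\{N^{-1}\sum_jb(T_j)\mid X,A=a\}$. With hats denoting fitted marginal models, the marginal estimator is
\[
\wh\theta_0=\sum_{i=1}^M\omega_i\Big[\wh m(X_i)+\frac{\I(A_i=a)}{\pi_a}\{\wh D_i-\wh m(X_i)\}\Big]\Big/\sum_{i=1}^M\omega_i .
\]
At the true margins its influence function and asymptotic variance are
\[
\phi_0=\frac{\omega}{E(\omega)}\Big[\frac{\I(A=a)}{\pi_a}\{D-m(X)\}+m(X)-\theta\Big],\qquad V_0=\|\phi_0\|^2 .
\]

Consider the submodels that multiply $Q$, $F$ and $G$ by $1+sq(X)$, $1+sh(W,T)$ and $1+sg(W,C)$. Here $q,h,g$ are bounded and $E(q)=E(h\mid W)=E(g\mid W)=0$. The scores are $q+E(h+g\mid O)$, and their closure is the tangent space $\cT$. Define the \emph{augmentation space}
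\[
\cA=\{z\in L_2(P):\ E(z\mid W,T)=E(z\mid W,C)=0\}.
\]
The following is an application of standard theory \citep[Chapter 25]{vdv}.

\begin{proposition}\label{prop:bound}
Under Assumptions \ref{a1}--\ref{a3}, let $z^*$ be the projection of $\phi_0$ on $\cA$. The efficient influence function relative to $\cT$ is $\phi_\eff=\phi_0-z^*$, and the efficiency bound is $V_\eff=V_0-\|z^*\|^2$.
\end{proposition}

\section{An efficient doubly robust estimator}\label{sec:est}

\subsection{Characterizing the augmentation space}

Order the possible values of $Y_j$ by time, placing an event before a censoring at the same time. Identify an event time $u<\tau$ with $(u,1)$ and a censoring time $u<\tau$ with $(u,0)$. Identify the time $\tau$, of either kind, with the largest value, still written $\tau$. Then $Y=T\wedge C$, the coordinatewise minimum. We call a value below $\tau$ an \emph{event} or a \emph{censoring} according to its second entry. Write $\btau=(\tau,\dots,\tau)$.

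Take two clusters with the same $W=w$ and data $y,y'$, and let $s=y\wedge y'$. For members $j\ne l$ and a measurable weight $\psi$ with $|\psi|\le1$, define the \emph{concordance kernel}
\begin{equation}\label{eq:k}
k(w;y,y')=\psi(w,s)\,\I(s_j\text{ is an event},\ s_l\text{ is a censoring})\,\sgn(y_j'-y_j)\sgn(y_l'-y_l).
\end{equation}
It is zero if $N<\max(j,l)$. The kernel records whether the cluster whose member $j$ fails first is also the cluster whose member $l$ is censored first. Restricting Kendall's statistic to comparable pairs goes back to \citet{oakes} and \citet{tsai}. Here the comparison is between an event time and another person's censoring time, and it is used to reduce variance.

Let $k_1,k_2,\dots$ enumerate these kernels as $(j,l)$ varies and $\psi$ runs through the indicators of a countable $\pi$-system. The $\pi$-system is chosen to contain the whole $(w,s)$-space and to generate its $\sigma$-field. Put
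\[
Z_r(O)=\int k_r(W;Y,y')\,P(dy'\mid W).
\]

\begin{assumption}[Joint positivity]\label{a4}
$P(Y=\btau\mid W)>0$ almost surely.
\end{assumption}

No uniform lower bound is required. Shared-frailty Cox models with administrative censoring satisfy Assumption~\ref{a4} for every cluster size.

\begin{theorem}\label{thm:span}
Under Assumptions \ref{a1} and \ref{a2}, every $Z_r$ lies in $\cA$. If Assumption~\ref{a4} also holds, the closed linear span of $Z_1,Z_2,\dots$ equals $\cA$.
\end{theorem}

Thus $\phi_\eff$ is the residual from regressing $\phi_0$ on explicit bounded functions. Two signs suffice for every cluster size, provided that the weight may depend on the whole cluster. Under Assumption~\ref{a4}, the theorem also implies that no other submodel enlarges $\cT$; see the end of Appendix~\ref{app:span}.

\subsection{Constructing the estimator}

We use cross-fitting \citep{dml}. Split the clusters at random into three folds of nearly equal size, and consider each of their three cyclic orderings $(I_1,I_2,I_3)$. From $I_1$ obtain the working laws and a plug-in estimate $\wh\phi$ of $\phi_0$. From $I_1\cup I_2$ obtain a correction $\wh Z$ in one of two ways. The joint working laws need not agree with the marginal models used in $\wh\theta_0$.

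\paragraph{Concordance correction.} Given an estimate $\wh P(\cdot\mid W)$ of the law of $Y$, set
\[
\wh Z_r(O)=\int k_r(W;Y,y')\,\wh P(dy'\mid W)-\frac12\iint k_r(W;y,y')\,\wh P(dy\mid W)\,\wh P(dy'\mid W).
\]
Let $J=\lfloor M^{1/4}\rfloor$, and choose $L_M\to\infty$ with $L_M\le\log M$. Take $\wh Z=\sum_{r\le J}\wh\beta_r\wh Z_r$, where $\wh\beta$ minimizes
\[
\sum_{i\in I_2}\Big\{\wh\phi(O_i)-\sum_{r\le J}\beta_r\wh Z_r(O_i)\Big\}^2\quad\text{subject to}\quad\sum_{r\le J}|\beta_r|\le L_M .
\]
This step follows the empirical efficiency maximization of \citet{rubin}.

\paragraph{Projection correction.} Given joint working laws $\wh F$ and $\wh G$, let $\wh Z$ be the projection of $\wh\phi$ on the augmentation space of $(\wh F,\wh G)$. It is computed under those laws, separately for each value of $W$. This is in the spirit of \citet{quale}, but it does not require the information operator to be invertible.

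\medskip
For $i\in I_3$, write $\wh Z_{(i)}$ and $\wh\phi_{(i)}$ for the values of $\wh Z$ and $\wh\phi$ at $O_i$. Define
\begin{equation}\label{eq:est}
\wh\delta=\frac1M\sum_{i=1}^M\wh Z_{(i)},\qquad
\wh\theta=\wh\theta_0-\wh\delta\;\I\big(|\wh\delta|\le M^{-1/2}\log M\big),\qquad
\wh V=\frac1M\sum_{i=1}^M\{\wh\phi_{(i)}-\wh Z_{(i)}\}^2 .
\end{equation}
The indicator is a specification check in the manner of \citet{hausman}. It discards a correction that is too large to be sampling noise.

\subsection{Large-sample properties and inference}

For efficiency, we first need the marginal estimator to have its usual expansion.

\begin{condition}[Marginal fits]\label{c1}
$\wh\theta_0-\theta=M^{-1}\sum_i\phi_0(O_i)+o_p(M^{-1/2})$, and $\|\wh\phi-\phi_0\|=o_p(1)$ for each fold.
\end{condition}

This condition involves only marginal models. Suppose that $P(T_j\ge t_0\mid W)$ is also bounded below. Then Condition~\ref{c1} holds for cross-fitted margins under the usual product rate, and for stratified Kaplan--Meier estimates when $X$ takes finitely many values; see Appendix~\ref{app:pre}. For joint working laws, write $e_F^2=E\|\wh F-F\|_{\TV}^2$ and $e_G^2=E\|\wh G-G\|_{\TV}^2$. The expectations are over $W$, and $\|\mu\|_{\TV}$ is the total mass of $|\mu|$.

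\begin{theorem}\label{thm:main}
Suppose that Assumptions \ref{a1}--\ref{a3} hold.

(a) \emph{Double robustness.} Whatever the joint working laws, $|\wh\theta-\wh\theta_0|\le M^{-1/2}\log M$. Hence $\wh\theta$ is consistent whenever $\wh\theta_0$ is. In particular, the double robustness result of \citet{fang} holds for $\wh\theta$.

(b) \emph{Efficiency.} Suppose that Condition~\ref{c1} and one of the following hold.
\begin{enumerate}
\item[(i)] The concordance correction is used, Assumption~\ref{a4} holds, $X$ takes finitely many values, and $\wh P(\cdot\mid w)$ is the empirical law of $Y$ among the clusters in $I_1$ with $W=w$.
\item[(ii)] The concordance correction is used, Assumption~\ref{a4} holds, and $\wh P$ is the law of $T'\wedge C'$ for independent $T'\sim\wh F$ and $C'\sim\wh G$. Moreover, $L_M(e_F+e_G)=o_p(1)$ and $L_Me_Fe_G=o_p(M^{-1/2})$.
\item[(iii)] The projection correction is used, $F\ll\wh F$, $G\ll\wh G$, and for almost every $W$ we have $|dF/d\wh F-1|\le\varepsilon_F$ and $|dG/d\wh G-1|\le\varepsilon_G$. Moreover, $\varepsilon_F+\varepsilon_G=o_p(1)$ and $\varepsilon_F\varepsilon_G=o_p(M^{-1/2})$.
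\end{enumerate}
Then
\[
\wh\theta-\theta=\frac1M\sum_{i=1}^M\phi_\eff(O_i)+o_p(M^{-1/2}),\qquad \wh V\xrightarrow{p}V_\eff .
\]

(c) \emph{Partial corrections.} In (i) or (ii), drop Assumption~\ref{a4} and use any prespecified sequence of kernels \eqref{eq:k}, or of averages of them. The conclusion of (b) then holds with $z^*$ replaced by the projection of $\phi_0$ on the closed span of the corresponding $Z_r$. The asymptotic variance is at most $V_0$.
\end{theorem}

Case (i) uses no working model and no smoothness. Case (iii) places no restriction on the true law beyond Assumptions \ref{a1}--\ref{a3}. Since $L_M$ may grow arbitrarily slowly, case (ii) is essentially the usual product-rate condition.

Under (b) or (c), $\wh\theta\pm1.96(\wh V/M)^{1/2}$ is an asymptotic 95\% confidence interval if the limiting variance is positive. The expansions hold jointly over both arms, both weights and finitely many times. Under (b), the delta method therefore gives efficient estimators of differences, ratios and other smooth contrasts.

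\section{Existence and attainability of the efficiency gain}\label{sec:limits}

\begin{assumption}[Nondegeneracy]\label{a5}
For almost every $W$, the law $F$ is equivalent to $\bigotimes_jF_j$ and $d(\bigotimes_jF_j)/dF$ is bounded, with a bound that may depend on $W$. The same holds for $G$. Each $F_j$ and $G_j$ has an atom at $\tau$, has no atom at time $0$, and has time $0$ in its support.
\end{assumption}

Assumption~\ref{a5} implies Assumption~\ref{a4}. It holds for gamma-frailty Cox models with positive, bounded baseline hazards and administrative censoring at a finite $\tau$.

\begin{proposition}\label{prop:iff}
Suppose that Assumptions \ref{a1}--\ref{a3} hold with $t_0=\tau$, and that Assumption~\ref{a5} holds. For the survival probability, $V_0=V_\eff$ at every $t_0\in(0,\tau]$ if and only if $T_1,\dots,T_N$ are independent given $X$ and $A=a$.
\end{proposition}

Any residual dependence among event times therefore makes the marginal estimator inefficient somewhere on the survival curve. One would like to recover this gain with accurate marginal models alone. The next theorem shows that this is impossible.

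Fix $(Q,F,G)$, which represents the working laws and is known to the analyst. Let $\mathcal P_M$ consist of all $(Q',F',G')$ dominated by it such that, for every $W$ and $j$,
\[
\Big|\frac{dF'}{dF}-1\Big|\le\varepsilon_F,\quad
\Big|\frac{dG'}{dG}-1\Big|\le\varepsilon_G,\quad
\max\Big\{\Big|\frac{dQ'}{dQ}-1\Big|,\Big|\frac{dF_j'}{dF_j}-1\Big|,\Big|\frac{dG_j'}{dG_j}-1\Big|\Big\}\le\eta .
\]
The three radii are now deterministic and tend to zero as $M\to\infty$. We assume $M^{1/2}\min(\varepsilon_F,\eta)\to\infty$, so that the working laws do not already determine $\theta$ to first order. We also assume $M^{1/2}\eta^2\to0$, so that the margins are accurate enough for the marginal estimator. Let
\[
R_M=\inf_{\widetilde\theta}\ \sup_{P'\in\mathcal P_M}M\,E_{P'}\{\widetilde\theta-\theta(P')\}^2 ,
\]
where the infimum is over all estimators. This is the structure-agnostic formulation used by \citet{bkw} and \citet{jin} to obtain optimal rates. Here the rate is always $M^{-1/2}$, and it is the constant that changes.

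\begin{theorem}\label{thm:minimax}
Suppose that $(Q,F,G)$ satisfies Assumptions \ref{a1}--\ref{a3} and \ref{a5}, that $Q$ has no atoms, and that $M^{1/2}\varepsilon_F\varepsilon_G\to\gamma\in[0,\infty]$. Then
\[
R_M\to V_\eff\quad\text{if }\gamma=0,\qquad\qquad R_M\to V_0\quad\text{if }\gamma=\infty .
\]
For every $\gamma$,
\[
V_\eff+K\min(\gamma^2,1)\le\liminf_MR_M\le\limsup_MR_M\le V_\eff+(V_0-V_\eff)\min(\gamma^2,1).
\]
The constant $K\ge0$ does not depend on the radii, and $K>0$ whenever $V_0>V_\eff$.
\end{theorem}

When $V_0>V_\eff$, the efficiency bound is thus uniformly attainable if and only if $\varepsilon_F\varepsilon_G=o(M^{-1/2})$. The case $\gamma=\infty$ is an optimality result for the marginal estimator.

\section{Illustrative examples}\label{sec:ex}

In both examples there are no covariates and $N$ is fixed. Event times are positive and equal $\tau$ with positive probability. Each member is either censored at time $0$ ($R_j=0$) or followed to $\tau$ ($R_j=1$). We estimate $S=P(T_j\ge t_0\mid A=a)\in(0,1)$, which is the same for all members. By \eqref{eq:D}, $D_j=S+R_j\{b(T_j)-S\}/E(R_j)$ in arm $a$. Put $v=S(1-S)/\pi_a$.

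\paragraph{The gain can be arbitrarily large.} Let $T_1=\dots=T_N$. With probability $1/(N+1)$ everyone is followed, and otherwise one randomly chosen member is followed. Assumption~\ref{a4} holds. The common event time is always observed, so $\phi_\eff=\I(A=a)\{b(T_1)-S\}/\pi_a$ and $V_\eff=v$. The fraction $\bar R$ followed has $E(\bar R)=2/(N+1)$ and $E(\bar R^2)=1/N$. Therefore $V_0/V_\eff=(N+1)^2/(4N)$, which is unbounded in $N$.

\paragraph{Joint positivity cannot simply be removed from case (i).} Let $N=2$. Exactly one member is followed, and it is member 1 with probability $p\in(0,1)$, $p\ne1/2$. Then $V_0=v/\{4p(1-p)\}>v$. If $T_1$ and $T_2$ are independent and identically distributed, then $\phi_0\in\cT$ and $V_\eff=V_0$. If instead $T_1=T_2$, with the same margin, then $V_\eff=v$. The observed data have the same law in both cases, so no estimator has the efficient influence function in both. Without joint positivity, outside information such as that in case (iii) is therefore necessary. Every kernel \eqref{eq:k} vanishes here, so Theorem~\ref{thm:span} also fails without Assumption~\ref{a4}.

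\section{Discussion}\label{sec:disc}

Independence of the event and censoring \emph{vectors} restricts the observed data of a cluster, although it does not restrict the data of any one participant. Such overidentification is what makes efficiency gains possible \citep{chen}. Theorem~\ref{thm:span} identifies the restrictions, Theorem~\ref{thm:main} uses them, and Theorem~\ref{thm:minimax} gives the accuracy needed to do so.

Our results are asymptotic in the number of clusters, and we have not studied finite-sample performance. With few clusters, a short list of kernels under Theorem~\ref{thm:main}(c) is more realistic than the full family. In continuous time, the total variation condition in case (ii) calls for smoothed baseline hazards rather than step functions. Finally, for $0<\gamma<\infty$, Theorem~\ref{thm:minimax} gives the order of the excess risk but not its exact value.

\appendix

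\section{Preliminaries and proof of Proposition \ref{prop:bound}}\label{app:pre}

Throughout the appendices, ``fix $W$'' means that all laws and expectations are conditional on a value of $W$ outside a null set. We then write $n$ for the cluster size and $P$ for the law of $Y$. Expectations of fitted functions hold the training data fixed.

\begin{lemma}\label{lem:ci}
Fix $W$. Given $Y=y$, the vectors $T$ and $C$ are independent. The conditional law of $T$ is $F$ conditioned on $T_j>y_j$ for the censored coordinates and $T_j=y_j$ for the others. The symmetric statement holds for $C$.
\end{lemma}
\begin{proof}
Let $S$, $R$ and $B$ be the sets of event coordinates, censored coordinates and coordinates equal to $\tau$. After conditioning on $T_S$ and $C_R$, the vectors $T$ and $C$ remain independent. The pattern $(S,R,B)$ occurs on the intersection of $\{T_R>C_R,\,T_B=\tau\}$ and $\{C_S>T_S,\,C_B=\tau\}$. The first event now restricts only $T$, and the second only $C$.
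\end{proof}

For fixed $W$, let $\Pi_F$ and $\Pi_G$ be the projections on the closures of $\{E(h(T)\mid Y):h\in L_2(F)\}$ and $\{E(g(C)\mid Y):g\in L_2(G)\}$. Let $\Pi_1$ be the projection on the constants. Lemma~\ref{lem:ci} gives $E\{E(h\mid Y)E(g\mid Y)\}=E(h)E(g)$, so the two spaces are orthogonal apart from the constants. The projection on $\cA$ is therefore, for each $W$,
\begin{equation}\label{eq:proj}
\Pi_\cA=\mathrm{Id}-\Pi_F-\Pi_G+\Pi_1 .
\end{equation}

The identity $\I(C_j\ge u)/K_j(u)=1-\int_{[0,u)}dM_j(u')/K_j(u'+)$ turns \eqref{eq:D} into
\[
D_j=b(T_j)-\int_{[0,t_0)}\frac{\I(T_j>u)\{b(T_j)-q_j(u)\}}{K_j(u+)}\,dM_j(u).
\]
The measure $dM_j$ has mean zero under $G_j$, and the numerator has mean zero under $F_j$. Hence
\begin{equation}\label{eq:two}
E(D_j\mid W,T)=b(T_j),\qquad E(D_j\mid W,C)=E\{b(T_j)\mid W\}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:bound}]
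Differentiating $\theta$ along a submodel gives
\[
\frac{E[\omega\{m(X)-\theta\}q]+E\{\omega N^{-1}\sum_jb(T_j)h\mid A=a\}}{E(\omega)} .
\]
By \eqref{eq:two}, this equals $E\{\phi_0(q+h+g)\}$, so $\phi_0$ is a gradient. The space $\cT\oplus\cA$ consists of the mean-zero functions whose conditional mean given $W$ depends only on $X$. It contains $\phi_0$. The projection of $\phi_0$ on $\cT$ is thus $\phi_0-z^*$.
\end{proof}

\paragraph{Sufficient conditions for Condition \ref{c1}.} Suppose that the true and fitted probabilities of $T_j\ge t_0$ and of $C_j\ge t_0$ are bounded below. Then $\wh D_j$ is bounded, and \eqref{eq:D} is uniformly Lipschitz in $(F_j,G_j)$ for total variation. Applying \eqref{eq:two} to the fitted laws gives
\[
E\{\wh D_j-b(T_j)\mid W\}=\iint\wh D_j\,d(F_j-\wh F_j)\,d(G_j-\wh G_j).
\]
Let $e_F'$ and $e_G'$ be the $L_2$ norms of $\omega\max_j\|\wh F_j-F_j\|_{\TV}$ and $\omega\max_j\|\wh G_j-G_j\|_{\TV}$. A cluster's contribution to $\wh\theta_0$ then has $L_2$ error $O(e_F'+e_G')$ and bias $O(e_F'e_G')$. With cross-fitting, Chebyshev's inequality gives Condition~\ref{c1} if $e_F'+e_G'=o_p(1)$ and $e_F'e_G'=o_p(M^{-1/2})$. This is the familiar argument for independent data; compare \citet{westling}.

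If $X$ takes finitely many values, use Kaplan--Meier estimates for each stratum and member position. Then $\wh\theta_0$ is a weighted average of these estimates. Its expansion is classical, since the product-limit estimator is asymptotically linear with influence function $D_j-E(D_j\mid W)$ \citep{gj,rr}. Uniform consistency and integration by parts in \eqref{eq:D} give $\|\wh\phi-\phi_0\|=o_p(1)$.

\section{Proof of Theorem \ref{thm:span}}\label{app:span}

Fix $W$, and write $y=t\wedge c$ and $y'=t'\wedge c'$. If $s_j$ is an event, then $s_j=t_j\wedge t_j'$ lies strictly below $c_j$ and $c_j'$. Hence $\sgn(y_j'-y_j)=\sgn(t_j'-t_j)$. The same argument applies to a censoring, so
\begin{equation}\label{eq:latent}
k=\psi(s)\,\I(s_j\text{ is an event},\ s_l\text{ is a censoring})\,\sgn(t_j'-t_j)\sgn(c_l'-c_l),
\end{equation}
where $s=t\wedge t'\wedge c\wedge c'$. This changes sign when $t$ and $t'$ are exchanged, and also when $c$ and $c'$ are exchanged. Its integral against $G\otimes G$ or against $F\otimes F$ is therefore zero. It follows that $Z=\int k(\cdot,y')P(dy')$ satisfies $E(Z\mid T)=E(Z\mid C)=0$ for every bounded $\psi$. This proves the first assertion.

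For the second, let $z\in\cA$ be orthogonal to every $Z_r$. We show that $z=0$. For each $(j,l)$, the expectation of $zk$, viewed as a function of $\psi$, defines a finite signed measure on the $(w,s)$-space. It vanishes on a generating $\pi$-system, and hence identically. As the $s$-space is countably generated, for almost every $W$ we have
\begin{equation}\label{eq:orth}
\iint z(y)k(y,y')\,P(dy)P(dy')=0\quad\text{for all $j\ne l$ and all bounded measurable $\psi$.}
\end{equation}
Fix such a $W$. Put $p_0=P\{\btau\}=F\{\btau\}G\{\btau\}>0$ and $\lambda=2n/p_0$.

\paragraph{Step 1: a weight function.} Let $\nu_j$ be the sum of the $j$th margins of $F$, $G$ and $P$. Put $H_j(v)=\nu_j\{v':v'<v\}$ and $\rho(y)=\exp\{\lambda\sum_jH_j(y_j)\}$, so that $1\le\rho\le e^{3\lambda n}$. We claim that for $\mu\in\{F,G,P\}$ and every $y$,
\begin{equation}\label{eq:rho}
\int\rho(y\wedge y')\,\I(y\wedge y'\ne y)\,\mu(dy')\le\frac{p_0}2\,\rho(y).
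\end{equation}
For an integer $i\ge0$, the integral $\int_{v'<v}H_j(v')^i\,\nu_j(dv')$ is the product measure of the $(i+1)$-tuples below $v$ whose first entry is the strict maximum. By symmetry it is at most $H_j(v)^{i+1}/(i+1)$. Summing the exponential series gives $\int_{v'<v}e^{\lambda H_j}\,d\nu_j\le e^{\lambda H_j(v)}/\lambda$.

If $y\wedge y'\ne y$, then $y_j'<y_j$ for some $j$. For that $j$, we have $\rho(y\wedge y')\le\rho(y)\exp[\lambda\{H_j(y_j')-H_j(y_j)\}]$. Integrating and summing over $j$ proves \eqref{eq:rho}.

\paragraph{Step 2: matching $z$ on pure observations.} Call $y$ \emph{pure} if it contains no censoring or contains no event. We find $h\in L_2(F)$ and $g\in L_2(G)$ such that
\begin{equation}\label{eq:e}
e=z-z(\btau)-E(h\mid Y)-E(g\mid Y)
\end{equation}
vanishes on pure observations. Put $z_0=z-z(\btau)$, $\bar G(t)=G\{c\ge t\}\ge p_0$ and $\bar F(c)=F\{t\ge c\}\ge p_0$.

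On observations without censoring, $P$ equals $\bar G(t)F(dt)$. On observations without events, it equals $\bar F(c)G(dc)$. The two restrictions of $z_0$ thus lie in $L_2(F)$ and $L_2(G)$. By Lemma~\ref{lem:ci}, it suffices to solve
\begin{equation}\label{eq:volterra}
h(t)=z_0(t)-\frac1{\bar G(t)}\int_{c\ge t}g\,dG,\qquad
g(c)=z_0(c)-\frac1{\bar F(c)}\int_{t\ge c}h\,dF .
\end{equation}

The right sides define an affine map of the closed subspace $\{h(\btau)=g(\btau)=0\}$ of $L_1(\rho F)\times L_1(\rho G)$ into itself. An event vector and a censoring vector can be equal only at $\btau$. So if $g(\btau)=0$, Fubini's theorem and \eqref{eq:rho} give
\[
\int\frac{\rho(t)}{\bar G(t)}\int_{c\ge t}|g|\,dG\,dF(t)
\le\frac1{p_0}\int|g(c)|\int\rho(t)\,\I(t\le c,\ t\ne c)\,dF(t)\,dG(c)
\le\frac12\int\rho|g|\,dG .
\]
The symmetric bound holds for $h$. The map is therefore a contraction and has a fixed point. The integral terms in \eqref{eq:volterra} are bounded, so $h\in L_2(F)$ and $g\in L_2(G)$.

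\paragraph{Step 3: the remainder vanishes.} By the first assertion, constants, $E(h\mid Y)$ and $E(g\mid Y)$ all satisfy \eqref{eq:orth}. Hence so does $e$. Partition the observations that are not pure into measurable sets $B_{jl}$, on each of which $y_j$ is an event and $y_l$ is a censoring. Apply \eqref{eq:orth} to $e$ with $\psi=\rho\,\sgn(e)\,\I_{B_{jl}}$, and sum over $(j,l)$.

Pairs with $y\wedge y'=y$ contribute
\[
\sum_{j\ne l}\int_{B_{jl}}\rho(y)|e(y)|\,P\{y':y'\ge y,\ y_j'>y_j,\ y_l'>y_l\}\,P(dy)\ \ge\ p_0\int\rho|e|\,dP .
\]
The inequality holds because $y'=\btau$ always qualifies and $e$ vanishes on pure observations. By \eqref{eq:rho}, the remaining pairs contribute at most
\[
\iint|e(y)|\,\rho(y\wedge y')\,\I(y\wedge y'\ne y)\,P(dy')P(dy)\le\frac{p_0}2\int\rho|e|\,dP
\]
in absolute value. The total is zero, so $e=0$ almost everywhere.

By \eqref{eq:e}, $z$ is a constant plus $E(h+g\mid Y)$. Since $E(z\mid T)=E(z\mid C)=0$, it is orthogonal to itself. Thus $z=0$. \qed

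\paragraph{Two consequences.} First, when $n=1$ every observation is pure. Step 2 then shows that, for one member with $P(Y_j=\tau\mid W)>0$,
\begin{equation}\label{eq:one}
\text{every element of $L_2(Y_j)$ has the form $E\{h(T_j)+g(C_j)\mid Y_j\}$.}
\end{equation}

Second, let $P_s$ be any path in the model that is differentiable in quadratic mean at $P$, with score $\sigma$. The kernel is symmetric, and its double integral vanishes under both $P_s(\cdot\mid W)$ and $P(\cdot\mid W)$. Hence $|E_sZ_r|\le\frac12E_s\|P_s(\cdot\mid W)-P(\cdot\mid W)\|_{\TV}^2$. This is bounded by a multiple of the squared Hellinger distance between $P_s$ and $P$, which is $O(s^2)$. So $E(Z_r\sigma)=0$ for all $r$, and under Assumption~\ref{a4} we get $\sigma\in\cT$.

\section{Proof of Theorem \ref{thm:main}}

Part (a) follows from \eqref{eq:est}. For (b) and (c), let $z^\circ$ be the projection of $\phi_0$ on the closed span of the $Z_r$ in use, or $z^\circ=z^*$ in case (iii). In (b), Theorem~\ref{thm:span} gives $z^\circ=z^*$ in every case. It suffices to show, for each ordering of the folds, that
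\begin{equation}\label{eq:goal}
\|\wh Z-z^\circ\|=o_p(1),\qquad E(\wh Z)=o_p(M^{-1/2}).
\end{equation}
Indeed, Chebyshev's inequality on $I_3$ then gives $\wh\delta=M^{-1}\sum_iz^\circ(O_i)+o_p(M^{-1/2})$. Since $E(z^\circ)=0$, this is $O_p(M^{-1/2})$, and the indicator in \eqref{eq:est} equals one with probability tending to one. Condition~\ref{c1} yields the expansion. Markov's inequality and the law of large numbers give $\wh V\to\|\phi_0-z^\circ\|^2$ in probability.

\paragraph{Concordance correction.} We first show that
\begin{equation}\label{eq:rates}
L_M\max_{r\le J}\|\wh Z_r-Z_r\|=o_p(1),\qquad L_M\max_{r\le J}|E(\wh Z_r)|=o_p(M^{-1/2}).
\end{equation}

In case (i), each stratum of positive probability contains a number of training clusters of order $M$, with probability tending to one. Condition on the strata of the training clusters. Symmetry of $k_r$ and $\iint k_r\,dP\,dP=0$ give
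\[
E(\wh Z_r\mid W)=-\frac12\iint k_r\,d(\wh P-P)\,d(\wh P-P).
\]
This is a degenerate $V$-statistic with bounded kernel, so its second moment is $O(M^{-2})$. Similarly, $\|\wh Z_r-Z_r\|^2$ has mean $O(M^{-1})$. Both bounds are uniform in $r$. Summing over $r\le J$, the maxima in \eqref{eq:rates} are $O_p(J^{1/2}M^{-1/2})$ and $O_p(J^{1/2}M^{-1})$, which suffices.

In case (ii), \eqref{eq:latent} shows that the double integral in the definition of $\wh Z_r$ is zero. It also gives the exact identity
\[
E(\wh Z_r\mid W)=\int k_r\;(F-\wh F)(dt)\,\wh F(dt')\,(G-\wh G)(dc)\,\wh G(dc').
\]
Since $|k_r|\le1$, we obtain $|E(\wh Z_r)|\le e_Fe_G$ and $\|\wh Z_r-Z_r\|\le e_F+e_G$. This proves \eqref{eq:rates}, and with it the second half of \eqref{eq:goal}.

For the first half, write $Z_\beta=\sum_r\beta_rZ_r$ and define $\wh Z_\beta$ likewise. Condition on $I_1$. We have $|\wh Z_r|\le3/2$ and $\|\wh\phi\|=O_p(1)$. By Chebyshev's inequality, the $I_2$ averages of all the products $\wh\phi\wh Z_r$ and $\wh Z_r\wh Z_{r'}$ are simultaneously within $O_p(JM^{-1/2})$ of their expectations. Uniformly over feasible $\beta$, the $I_2$ average of $(\wh\phi-\wh Z_\beta)^2-\wh\phi^2$ is thus within $O_p(L_M^2JM^{-1/2})=o_p(1)$ of its expectation.

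Any fixed, finitely supported $\beta$ is eventually feasible. The definition of $\wh\beta$, together with \eqref{eq:rates} and Condition~\ref{c1}, therefore gives $\|\phi_0-Z_{\wh\beta}\|^2\le\|\phi_0-Z_\beta\|^2+o_p(1)$. By Pythagoras' theorem,
\[
\|Z_{\wh\beta}-z^\circ\|^2\le\|Z_\beta-z^\circ\|^2+o_p(1).
\]
The first term on the right can be made arbitrarily small. Using \eqref{eq:rates} once more proves \eqref{eq:goal}.

\paragraph{Projection correction.} Fix $W$. Put $f=dF/d\wh F$, $g=dG/d\wh G$ and $\varepsilon=\varepsilon_F+\varepsilon_G$, which we may assume is below $1/2$. Hats denote quantities under the working laws, and all implied constants are universal. Since $dP/d\wh P=\wh E(fg\mid Y)$, the true and working norms agree up to a factor $1+O(\varepsilon)$.

Bayes' formula and Lemma~\ref{lem:ci} give $E(h\mid Y)=\wh E(hf\mid Y)/u$, where $u=\wh E(f\mid Y)=1+O(\varepsilon)$. The range of $\wh\Pi_F$ is therefore $u$ times the range of $\Pi_F$. For $\|z\|=1$, the minimizing property of $\wh\Pi_F$ gives
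\[
\|z-\wh\Pi_Fz\|\le\{1+O(\varepsilon)\}\|z-u\Pi_Fz\|\le\|z-\Pi_Fz\|+O(\varepsilon).
\]
The function $z'=\wh\Pi_Fz/u$ lies in the range of $\Pi_F$ and is within $O(\varepsilon)$ of $\wh\Pi_Fz$. Hence $\|z'-\Pi_Fz\|^2=\|z-z'\|^2-\|z-\Pi_Fz\|^2=O(\varepsilon)$. Thus $\wh\Pi_F-\Pi_F$ has operator norm $O(\varepsilon^{1/2})$.

The same argument applies to $\Pi_G$ and $\Pi_1$. By \eqref{eq:proj}, after integrating over $W$,
\[
\|\wh Z-z^*\|\le O(\varepsilon^{1/2})\|\wh\phi\|+\|\wh\phi-\phi_0\|=o_p(1).
\]
Finally, $\wh E(\wh Z\mid W,T)=\wh E(\wh Z\mid W,C)=0$ gives $E(\wh Z\mid W)=\wh E\{\wh Z(f-1)(g-1)\mid W\}$. So $|E(\wh Z)|=O(\varepsilon_F\varepsilon_G)\|\wh Z\|=o_p(M^{-1/2})$, which proves \eqref{eq:goal}. \qed

\section{Proof of Proposition \ref{prop:iff}}

Fix $W$ with $A=a$. By \eqref{eq:one}, \eqref{eq:two} and \eqref{eq:proj}, $D_j=E\{r_j(T_j)\mid Y_j\}$ for some $r_j\in L_2(F_j)$. If the event times are independent, Lemma~\ref{lem:ci} gives $D_j=E\{r_j(T_j)\mid Y\}$. Hence $\Pi_\cA D=0$ and $z^*=0$.

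Conversely, suppose that $z^*=0$ for $t_0=\tau$ and for all rational $t_0\in(0,\tau)$. By \eqref{eq:two}, $\sum_jD_j$ then lies in the range of $\Pi_F$. The set $\{E(h\mid Y):h\in L_2(F)\}$ is already closed, because $\|E(h\mid Y)\|^2\ge G\{\btau\}E(h^2)$. So $\sum_jD_j=E(h\mid Y)$ for some $h$. Evaluating on observations without censoring gives $h=\sum_jr_j(T_j)$. Evaluating on observations where only member $l$ is censored, at $c$, gives
\begin{equation}\label{eq:ind}
E\{r_l(T_l)\mid T_{-l},\,T_l>c\}=E\{r_l(T_l)\mid T_l>c\}.
\end{equation}
By Assumption~\ref{a5}, this holds almost surely for $G_l$-almost every $c<\tau$.

The self-adjoint operator $r\mapsto E[E\{r(T_l)\mid Y_l\}\mid T_l]$ is bounded below by $G_l\{\tau\}$, so it is invertible. It fixes constants, and by \eqref{eq:two} it maps $r_l$ to $\I(T_l\ge t_0)$. As $t_0$ varies, the functions $r_l$ and the constants therefore span a dense subspace of $L_2(F_l)$. By \eqref{eq:ind}, $T_l$ is independent of $T_{-l}$ given $T_l>c$. Assumption~\ref{a5} lets us take $c\downarrow0$, so $T_l$ is independent of $T_{-l}$. This holds for every $l$. \qed

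\section{Proof of Theorem \ref{thm:minimax}}

\subsection{Upper bounds}

Use $\theta(P)+M^{-1}\sum_i\phi(O_i)$, where $\phi$ is $\phi_0$ or $\phi_\eff$ computed at the working laws. Uniformly over $\mathcal P_M$, we have $E_{P'}(\phi^2)\le\{1+o(1)\}\|\phi\|^2$. Write $f,g,f_j,g_j$ for the likelihood ratios of $F',G',F_j',G_j'$. By \eqref{eq:two},
\[
E_{P'}\{D_j-b(T_j)\mid W\}=E\{D_j(f_j-1)(g_j-1)\mid W\}=O(\eta^2).
\]
Also $\theta(P')-\theta(P)=O(\eta)$ and $E_{P'}(\omega)/E(\omega)=1+O(\eta)$. It follows that $E_{P'}(\phi_0)=\theta(P')-\theta(P)+O(\eta^2)$, and so $\limsup R_M\le V_0$. Next, $z^*\in\cA$ gives
\[
|E_{P'}(z^*)|=\Big|E\Big\{\frac{dQ'}{dQ}\,z^*(f-1)(g-1)\Big\}\Big|\le(1+\eta)\,\varepsilon_F\varepsilon_G\|z^*\| .
\]
For finite $\gamma$, using $\phi_\eff$ therefore gives $\limsup R_M\le V_\eff+\gamma^2(V_0-V_\eff)$.

\subsection{Perturbations that preserve the margins}

Call a bounded function $f(W,T)$ \emph{margin-free} if $E(f\mid W,T_j)=0$ for all $j$, and likewise for $g(W,C)$. Let $\cD$ be the linear space of functions $d=E(\sum_{r=1}^Rf_rg_r\mid O)$ with $f_r$ and $g_r$ margin-free. Then $E(d\mid W)=0$, so $\cD\subset\cT\oplus\cA$. Given $W$, the function $\phi_0$ is a sum of functions of single pairs $(T_j,C_j)$. Hence
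\begin{equation}\label{eq:phid}
E(\phi_0d)=0\qquad(d\in\cD).
\end{equation}

\begin{lemma}\label{lem:rigid}
Under Assumption~\ref{a5}, if $z\in\cA$ is orthogonal to $\cD$, then $z=0$. Consequently $\cT+\cD$ is dense in $\cT\oplus\cA$.
\end{lemma}
\begin{proof}
Choose members $j\ne l$. Consider
\[
f=\I(W\in B)\,\frac{d\bigotimes_iF_i}{dF}\,\prod_i\chi_i(T_i).
\]
Each $\chi_i$ is an indicator $\I(T_i\ge u)$ with $u$ rational or equal to $\tau$, and $\chi_j$ and $\chi_l$ are centered given $W$. The set $B$ is any measurable set on which $N$ is a constant $n\ge\max(j,l)$ and the density ratios in Assumption~\ref{a5} are uniformly bounded. This $f$ is margin-free. Construct $g$ in the same way, with the same pair $(j,l)$.

Now fix $W$ and work under the product law $\bigotimes_i(F_i\otimes G_i)$. It is bounded by a multiple of $F\otimes G$, so $z$ is square integrable. Let $E_{T_j}$ and $E_{C_j}$ integrate out the indicated variable, and put $\Gamma_j=(\mathrm{Id}-E_{T_j})(\mathrm{Id}-E_{C_j})$. Orthogonality of $z$ to all the products $fg$ above says that $\Gamma_j\Gamma_lz=0$.

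We claim that a function $\zeta(Y_j)$ with $\Gamma_j\zeta=0$ is constant. Such a function satisfies $\zeta(t\wedge c)=\zeta_1(t)+\zeta_2(c)$ almost everywhere. Evaluating at the atoms $t=\tau$ and $c=\tau$ gives $\zeta(t\wedge c)=\zeta(t)+\zeta(c)-\zeta(\tau)$. Since $\{t\wedge c,t\vee c\}=\{t,c\}$, this means that $\zeta(t\vee c)=\zeta(\tau)$ almost everywhere. By Assumption~\ref{a5}, almost every $t$ exceeds $C_j$ with positive probability, and almost every $c$ exceeds $T_j$ with positive probability. So $\zeta=\zeta(\tau)$ almost everywhere, as claimed.

Apply the claim first in coordinate $j$ and then in coordinate $l$. This gives
\[
(\mathrm{Id}-E_{T_j}E_{C_j})(\mathrm{Id}-E_{T_l}E_{C_l})z=0\qquad\text{for all }j\ne l .
\]
By the Hoeffding decomposition, $z=\sum_jz_j(Y_j)$ under the product law, and hence under $P$. This is trivially true when $n=1$. We may take each $z_j$ to have mean zero.

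Now $0=E(z\mid T)=\sum_jE(z_j\mid T_j)$ holds $F$-almost surely, and therefore $\bigotimes_jF_j$-almost surely. Each summand must vanish. Likewise $E(z_j\mid C_j)=0$, and \eqref{eq:one} gives $z_j=0$.
\end{proof}

\subsection{Lower bounds}

We hide correlated perturbations of $F$ and $G$ in a fine partition of the covariate space. This type of mixture argument goes back to \citet{ritov}.

Suppose first that $\gamma>0$, so that $M^{1/2}\varepsilon_G\to\infty$. Fix a bounded score $\sigma=q+E(h+g\mid O)$. Fix also $d=E(\sum_{r\le R}f_rg_r\mid O)\in\cD$, choose $\Lambda>0$ with $|f_r|,|g_r|\le\Lambda$, and put $B_d=4R\Lambda^2$. Let $|u|\le u_0$ and $|v|\le v_0$, where $0<v_0<\gamma/B_d$. Write $s=u/M^{1/2}$ and $s'=v/M^{1/2}$.

Partition the covariate space into $n_0$ cells of equal $Q$-probability. Independently in each cell, draw $r$ uniformly from $\{1,\dots,R\}$. Independently of $r$, draw mean-zero signs $\xi,\xi'$ with $E(\xi\xi')=B_ds'/(\varepsilon_F\varepsilon_G)$. This is possible for large $M$ by the choice of $v_0$. In that cell set
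\[
\frac{dQ'}{dQ}=1+sq,\qquad
\frac{dF'}{dF}=1+sh+\frac{\varepsilon_F}{2\Lambda}\xi f_r,\qquad
\frac{dG'}{dG}=1+sg+\frac{\varepsilon_G}{2\Lambda}\xi'g_r .
\]
The random terms do not change any margin. For large $M$, every such law thus belongs to $\mathcal P_M$. Its estimand is a smooth function $\theta_s$ of $s$ alone, with derivative $E(\phi_0\sigma)$ at zero.

Averaging over the draws gives a one-cluster law $P_{u,v}$ with
\[
\frac{dP_{u,v}}{dP}=(1+sq)\big[E\{(1+sh)(1+sg)\mid O\}+s'd\big].
\]
The mixture law of the whole sample agrees with $P_{u,v}^{\otimes M}$ on the event that no two clusters share a cell. The complementary event has probability at most $M^2/n_0$. We may restrict estimators to the bounded range of $b$ and let $n_0\to\infty$ with $M$ fixed. Hence $R_M$ is at least the Bayes risk for estimating $M^{1/2}\theta_s$ in the family $P_{u,v}^{\otimes M}$, under any prior on $(u,v)$.

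We use the van Trees inequality \citep{gl}. For a smooth family, a smooth target $\Psi$, a smooth prior vanishing at the boundary, and a directional derivative $\partial$, it states that the Bayes risk under squared error is at least
\[
\frac{\{E(\partial\Psi)\}^2}{E(\partial\log\text{likelihood})^2+E(\partial\log\text{prior})^2}.
\]
Take independent priors proportional to $(1-u^2/u_0^2)^2$ and $(1-v^2/v_0^2)^2$. Their informations are $10/u_0^2$ and $10/v_0^2$. Take $\partial=\partial_u+\lambda\partial_v$ for a real $\lambda$. The density above is a polynomial in $(s,s')$ with bounded coefficients. So the likelihood information tends to $\|\sigma+\lambda d\|^2$, uniformly in $(u,v)$. Letting $M\to\infty$, and then $u_0\to\infty$ and $v_0\uparrow\gamma/B_d$, gives
\begin{equation}\label{eq:vt}
\liminf_MR_M\ge\frac{\{E(\phi_0\sigma)\}^2}{\|\sigma+\lambda d\|^2+10\lambda^2B_d^2/\gamma^2}.
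\end{equation}
By continuity, this holds for all $\sigma\in\cT$ for which the denominator is positive.

\emph{Any $\gamma$, including zero.} Use the one-parameter family with $g=0$ and no random terms, which does not perturb $G$. The function $\phi_\eff$ is orthogonal to the censoring scores, so it is a limit of scores of such families. The same argument gives $\liminf R_M\ge V_\eff$.

\emph{The case $\gamma=\infty$.} Take $\lambda=1$. By \eqref{eq:phid}, $E(\phi_0\sigma)=E\{\phi_0(\sigma+d)\}$. By Lemma~\ref{lem:rigid}, we can let $\sigma+d\to\phi_0$. Then \eqref{eq:vt} gives $\liminf R_M\ge V_0$.

\emph{The case $\gamma>0$ and $z^*\ne0$.} By Lemma~\ref{lem:rigid}, there is $d\in\cD$ with $\beta=E(z^*d)\ne0$. Write $d=d_\cT+d_\cA$ with components in $\cT$ and $\cA$, and take $\sigma=\phi_\eff-\lambda d_\cT$. By \eqref{eq:phid}, $E(\phi_\eff d)=-\beta$. Hence
\[
E(\phi_0\sigma)=V_\eff+\lambda\beta,\qquad \|\sigma+\lambda d\|^2\le V_\eff+\lambda^2\|d\|^2 .
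\]
Choosing $\lambda=\beta/(\|d\|^2+10B_d^2/\gamma^2)$ in \eqref{eq:vt} yields
\[
\liminf_MR_M\ge V_\eff+\frac{\beta^2}{\|d\|^2+10B_d^2/\gamma^2}\ge V_\eff+K\min(\gamma^2,1),\qquad K=\frac{\beta^2}{\|d\|^2+10B_d^2}>0 .
\]
If $z^*=0$, take $K=0$. Together with the upper bounds, this proves the theorem. \qed

\begin{thebibliography}{99}

\bibitem[Bai et al.(2013)]{bai} Bai, X., Tsiatis, A. A. and O'Brien, S. M. (2013). Doubly-robust estimators of treatment-specific survival distributions in observational studies with stratified sampling. \emph{Biometrics} 69, 830--839.

\bibitem[Balakrishnan et al.(2023)]{bkw} Balakrishnan, S., Kennedy, E. H. and Wasserman, L. (2023). The fundamental limits of structure-agnostic functional estimation. arXiv:2305.04116.

\bibitem[Chen and Santos(2018)]{chen} Chen, X. and Santos, A. (2018). Overidentification in regular models. \emph{Econometrica} 86, 1771--1817.

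\bibitem[Chernozhukov et al.(2018)]{dml} Chernozhukov, V., Chetverikov, D., Demirer, M., Duflo, E., Hansen, C., Newey, W. and Robins, J. (2018). Double/debiased machine learning for treatment and structural parameters. \emph{The Econometrics Journal} 21, C1--C68.

\bibitem[Fang and Li(2026)]{win} Fang, X. and Li, F. (2026). Doubly robust win statistics for hierarchical survival endpoints in individual- and cluster-randomized trials. arXiv:2611.05853.

\bibitem[Fang et al.(2025)]{fang} Fang, X., Wang, B., Hu, L. and Li, F. (2025). Estimands and doubly robust estimation for cluster-randomized trials with survival outcomes. arXiv:2510.08438.

\bibitem[Fang et al.(2026a)]{rmtif} Fang, X., Wang, B., Tong, G., Hu, L., Ma, S. and Li, F. (2026a). Doubly robust estimators of the restricted mean time in favor estimands in individual- and cluster-randomized trials. arXiv:2601.14431.

\bibitem[Fang et al.(2026b)]{alive} Fang, X., Zhao, D. and Li, F. (2026b). Doubly robust estimation of while-alive estimands in individually-randomized and cluster-randomized trials. arXiv:2608.15969.

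\bibitem[Gill and Johansen(1990)]{gj} Gill, R. D. and Johansen, S. (1990). A survey of product-integration with a view toward application in survival analysis. \emph{Annals of Statistics} 18, 1501--1555.

\bibitem[Gill and Levit(1995)]{gl} Gill, R. D. and Levit, B. Y. (1995). Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound. \emph{Bernoulli} 1, 59--79.

\bibitem[Hausman(1978)]{hausman} Hausman, J. A. (1978). Specification tests in econometrics. \emph{Econometrica} 46, 1251--1271.

\bibitem[Jin and Syrgkanis(2024)]{jin} Jin, J. and Syrgkanis, V. (2024). Structure-agnostic optimality of doubly robust learning for treatment effect estimation. arXiv:2402.14264.

\bibitem[Kahan et al.(2023)]{kahan} Kahan, B. C., Li, F., Copas, A. J. and Harhay, M. O. (2023). Estimands in cluster-randomized trials: choosing analyses that answer the right question. \emph{International Journal of Epidemiology} 52, 107--118.

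\bibitem[Oakes(1982)]{oakes} Oakes, D. (1982). A concordance test for independence in the presence of censoring. \emph{Biometrics} 38, 451--455.

\bibitem[Quale et al.(2006)]{quale} Quale, C. M., van der Laan, M. J. and Robins, J. M. (2006). Locally efficient estimation with bivariate right-censored data. \emph{Journal of the American Statistical Association} 101, 1076--1084.

\bibitem[Robins and Ritov(1997)]{ritov} Robins, J. M. and Ritov, Y. (1997). Toward a curse of dimensionality appropriate (CODA) asymptotic theory for semi-parametric models. \emph{Statistics in Medicine} 16, 285--319.

\bibitem[Robins and Rotnitzky(1992)]{rr} Robins, J. M. and Rotnitzky, A. (1992). Recovery of information and adjustment for dependent censoring using surrogate markers. In \emph{AIDS Epidemiology: Methodological Issues}, 297--331. Birkh\"auser.

\bibitem[Rubin and van der Laan(2008)]{rubin} Rubin, D. B. and van der Laan, M. J. (2008). Empirical efficiency maximization: improved locally efficient covariate adjustment in randomized experiments and survival analysis. \emph{International Journal of Biostatistics} 4(1), Article 5.

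\bibitem[Tsai(1990)]{tsai} Tsai, W.-Y. (1990). Testing the assumption of independence of truncation time and failure time. \emph{Biometrika} 77, 169--177.

\bibitem[van der Laan(1996)]{vdl} van der Laan, M. J. (1996). Efficient estimation in the bivariate censoring model and repairing NPMLE. \emph{Annals of Statistics} 24, 596--627.

\bibitem[van der Laan et al.(2002)]{vhr} van der Laan, M. J., Hubbard, A. E. and Robins, J. M. (2002). Locally efficient estimation of a multivariate survival function in longitudinal studies. \emph{Journal of the American Statistical Association} 97, 494--507.

\bibitem[van der Vaart(1998)]{vdv} van der Vaart, A. W. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.

\bibitem[Wang et al.(2024)]{wlw} Wang, B., Li, F. and Wang, R. (2024). Handling incomplete outcomes and covariates in cluster-randomized trials: doubly-robust estimation, efficiency considerations, and sensitivity analysis. arXiv:2401.11278.

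\bibitem[Westling et al.(2024)]{westling} Westling, T., Luedtke, A., Gilbert, P. B. and Carone, M. (2024). Inference for treatment-specific survival curves using machine learning. \emph{Journal of the American Statistical Association} 119, 1541--1553.

\end{thebibliography}

\end{document}
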